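\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[hmargin=2cm,vmargin=2cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=purple]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\h}{\mathfrak h}
\newcommand{\p}{\partial}
\newcommand{\vt}{\vartheta}
\newcommand{\bI}{\mathbf I}
\newcommand{\by}{\mathbf y}
\newcommand{\bY}{\mathbf Y}

\title[Free energies of ADE minimal strings]{Root system expansions and closed formulas for the free energies of ADE minimal strings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
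We show that in every genus $g\geq2$ the free energy of an ADE minimal string on a regular homogeneous background is a sum of universal rational functions attached to the irreducible parabolic root subsystems of rank at most $2g-3$. As an application, we obtain closed formulas in genus two and three for all ADE types and all scaling exponents. For the D series this determines the two free energies whose derivation was left open by Ahmed and Naskar.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Douglas \cite{Dou} described the minimal models coupled to two-dimensional gravity by string equations attached to the Gelfand--Dickey hierarchies. Di Francesco and Kutasov \cite{DFK} brought in the Drinfeld--Sokolov hierarchies to cover the other modular invariants. The sphere and torus partition functions of the resulting ADE minimal strings have been known since that time, see also \cite{Kos}. In higher genus a string equation can be solved recursively, one model at a time. There are also general expressions for the free energies in jet variables \cite{EYY,DZ,Giv1}, made explicit in genus two in \cite{DLZ}, but they do not display how the answer depends on the model.

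Recently Ahmed and Naskar \cite{AN1,AN2} computed free energies of A and D series models through genus three. From these exact data they conjectured \cite[Sect.~4.2]{AN2} that on a regular homogeneous background the genus two free energy is a sum of local terms. The terms are given by the log-Hessians $w''/w$ at the critical points of the symbol $w$ of the Lax operator. They observed that local terms do not suffice in genus three, conjectured a formula built from the log-Hessians and their variations, and left the derivation open in both genera.

We determine these two free energies for all ADE types, and we describe the structure of the answer in every genus. To state the results, let $\Delta\subset\h$ be an irreducible simply-laced root system of rank $n$ in a complex Euclidean space, with Weyl group $W$ and Coxeter number $h$. We take $(\alpha,\alpha)=2$ and identify a root $\alpha$ with the function $(\alpha,z)$ of $z\in\h$. The orbit space $M=\h/W$ is a Frobenius manifold \cite{Dub} with unit $e$ and Euler field $E=h^{-1}\sum z_a\p_{z_a}$. We normalize it so that its intersection form is $-(dz,dz)$. Let $u_1,\dots,u_n$ be the eigenvalues of multiplication by $E$, write the flat metric as $\eta=\sum f_i\,du_i^2$, and put
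\[
\vt_i=\frac1{f_iu_i},\qquad \Theta_k=\sum_{i=1}^n\vt_i^k .
\]
In types $A_n$ and $D_n$ the symbols of the Lax operators are, respectively,
\[
w(p)=\prod_{k=1}^{n+1}(p-z_k),\qquad w(p)=p^{-2}\prod_{k=1}^n(p^2-z_k^2).
\]
Then $u_i=w(p_i)$ and $f_i=1/w''(p_i)$, where $p_i$ runs over the critical points, taken up to sign in type D \cite{Dub,Zuo}. So the $\vt_i$ are the log-Hessians $w''(p_i)/w(p_i)$.

The Drinfeld--Sokolov hierarchy of type $\Delta$ coincides with the Dubrovin--Zhang hierarchy of $M$ \cite{GM,FGM,Wu,LRZ}. Hence a solution $v(x)$ of the dispersionless string equation, with $v_x$ invertible in the Frobenius algebra, gives the perturbative free energy $\sum_g\hbar^{2g-2}F_g$ of the model. For $g\geq2$ the coefficient $F_g$ is a universal function of $v,v_x,v_{xx},\dots$, which we recall in Sect.~\ref{sec:givental}. The $(h,q)$ minimal string is obtained by keeping only $x$ and the time of degree $h+q$. The dispersionless equation is then homogeneous, and such a solution is the image in $M$ of a curve
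\begin{equation}\label{eq:background}
z(x)=x^\nu z(1),\qquad \nu=\frac1{h+q-1},
\end{equation}
with $z(1)$ on no mirror of $W$. We allow any $\nu\neq0$ and any $z(1)$ off the mirrors, and we call \eqref{eq:background} a \emph{regular homogeneous background}. Set
\[
s=\frac{1+\nu}{h\nu},
\]
so that $s=1+q/h$ for the $(h,q)$ model. A subsystem of $\Delta$ is \emph{parabolic} if it is the intersection of $\Delta$ with a linear subspace.

\begin{theorem}\label{thm:structure}
Fix $g\geq2$. To every irreducible simply-laced root system $\Delta'$ one can attach a rational function $\phi_g^{\Delta'}(z;s)$ on its span, with the following properties.
\begin{enumerate}
\item The function $\phi_g^{\Delta'}$ is a linear combination of fractions $1/(\alpha_1\cdots\alpha_{2g-2})$ with $\alpha_k\in\Delta'$. The coefficients are polynomials in $s$ of degree at most $3g-3$.
\item If the rank of $\Delta'$ exceeds $2g-3$, then $\phi_g^{\Delta'}=0$.
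\item On every regular homogeneous background of every ADE type $\Delta$,
\begin{equation}\label{eq:structure}
F_g=\Big(\frac{h\nu}{x}\Big)^{2g-2}P_g^\Delta(z(x);s),\qquad P_g^\Delta=\sum_{\Delta'\subseteq\Delta}\phi_g^{\Delta'},
\end{equation}
where $\Delta'$ runs over the irreducible parabolic subsystems of $\Delta$.
\end{enumerate}
\end{theorem}

Thus in each genus finitely many functions describe all the ADE models at once. For instance, through genus four the free energies of types $E_6,E_7,E_8$, and of types $A_n,D_n$ for all $n$, are determined by those of types A and D in rank at most five.

In genus two and three we compute these functions. Write $\alpha\sim\beta$ if $(\alpha,\beta)=\pm1$, and define the following sums over positive roots:
\[
S_4=\sum_\alpha\frac1{\alpha^4},\qquad
S_{22}=\sum_{\{\alpha,\beta\}:\,\alpha\sim\beta}\frac1{\alpha^2\beta^2},\qquad
S_{211}=\sum_\alpha\sum_{\beta\sim\alpha}\sum_{\beta'\sim\alpha}\frac{(\beta,\beta')}{\alpha^2\beta\beta'} .
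\]
The second sum is over unordered pairs, and in the third one $\beta=\beta'$ is allowed.

\begin{theorem}\label{thm:formulas}
For every ADE type and every $s$ we have
\begin{align}
P_2^\Delta&=-\frac{(s+1)(2s-1)(2s-3)}{5760}\,\Theta_1,\label{eq:P2}\\
P_3^\Delta&=\frac{(s+1)(2s-1)}{1451520}\Big[s^2(4s^2-128s+113)\,\Theta_2\label{eq:P3}\\
&\qquad\qquad+96(4s-1)(52s^2-54s-15)\,S_4+168\,s(2s-3)(4s-1)\,S_{22}\Big].\notag
\end{align}
Moreover,
\begin{equation}\label{eq:Theta}
\Theta_1=-8\sum_{\alpha>0}\frac1{\alpha^2},\qquad \Theta_2=64S_4-40S_{22}+12S_{211}.
\end{equation}
\end{theorem}

For the $(h,q)$ model of type A or D, formula \eqref{eq:P2} reads
\[
F_2=-\frac{(2h+q)(h+2q)(2q-h)}{5760\,h\,(h+q-1)^2\,x^2}\sum_i\frac{w''(p_i)}{w(p_i)} .
\]
This establishes the local form of $F_2$ predicted in \cite[Conjecture 4.2]{AN2}. Remark~\ref{rem:variations} rewrites \eqref{eq:P3} through the log-Hessians and their variations. Our formulas are derived independently of the data in \cite{AN2}, and we have not compared their coefficients term by term with the expressions conjectured there.

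Here are two checks. Pure gravity is both the $(2,3)$ model, with $w=p^2-2x^{1/2}$, and the $(3,2)$ model, with $w=p^3-3x^{1/2}p$. The values of $s$ are $5/2$ and $5/3$, and in both cases Theorem~\ref{thm:formulas} gives the Painlev\'e~I coefficients
\[
F_2=\frac7{5760}\,x^{-5/2},\qquad F_3=\frac{245}{331776}\,x^{-5}.
\]
For the Ising model $(3,4)$, with $w=p^3-3x^{1/3}p$, it gives
\[
\p_x^2F_2=\frac{1925}{46656}\,x^{-13/3},\qquad \p_x^2F_3=\frac{509575}{3359232}\,x^{-20/3}.
\]
These are the third and fourth terms of $-u$, where $u=x^{1/3}+\cdots$ is the formal solution of the Ising string equation $u^3-\frac34uu''-\frac38(u')^2+\frac1{24}u''''=x$, see \cite{BDKS}.

The proofs rest on one observation. When $z$ approaches an intersection of mirrors, the leading singularity of $P_g^\Delta$ is the sum of the functions $P_g^{\Delta_j}$ of the vanishing subsystems, \emph{with the same value of $s$}. The pole order allowed by this statement equals the degree of homogeneity, and this leaves very little freedom. We find the leading singularity by counting degrees in Givental's formula. A count of this kind, for the filtration by jet order, was used by Shadrin and Wang \cite{SW} to identify the KdV free energies as the leading terms of $F_g$. The factorization of stationary phase expansions near a degenerate critical point goes back to Givental \cite{Giv2} and Milanov \cite{Mil}. The partial fractions that we use were studied by Brion and Vergne \cite{BV} and by Terao \cite{Ter}.

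\subsection*{Organization of the paper}
Sect.~\ref{sec:structure} contains the analysis of the singularities of $P_g^\Delta$ and ends with the proof of Theorem~\ref{thm:structure}. In Sect.~\ref{sec:formulas} we compute a subleading pole in type A and deduce Theorem~\ref{thm:formulas}. Sect.~\ref{sec:conclusion} lists what remains open.

\section{Structure of the free energies}\label{sec:structure}

\subsection{Givental's formula for simple singularities}\label{sec:givental}
We realize $M$ as the base of the weighted homogeneous miniversal deformation $\Lambda(\mathsf x,v)$, $\mathsf x\in\C^3$, of the simple singularity of type $\Delta$. The primitive form is a constant volume form $\omega$. We use the following standard facts \cite{AGV,Slo,Dub,Her}.

The $u_i$ are the critical values of $\Lambda(\cdot,v)$, and the discriminant $\prod u_i=0$ is the image of the mirrors. Let $1=\ell_1<\ell_2\leq\dots\leq\ell_n$ be the exponents of $W$. Let $\p_1=e,\dots,\p_n$ be a homogeneous flat frame, and put $\Lambda_a=\p_a\Lambda$. If $\Lambda$ has weight $1$, then $\Lambda_a\omega$ has weight $1+\ell_a/h$. The grading operator is $\mu\,\p_a=(\ell_a/h-\frac12)\p_a$, and $\nabla E=\frac12+\frac1h-\mu$.

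The normalized Frobenius structure is determined by $\Delta$ up to $u_i\mapsto cu_i$, $f_i\mapsto c^{-1}f_i$. This change affects neither the $\vt_i$ nor the $F_g$ with $g\geq2$. So these functions are invariant under all automorphisms of $\Delta$.

The intersection form is $\sum f_iu_i^{-1}du_i^2$. Near a generic point of the mirror of $\alpha$, exactly one $u_i$ vanishes, and it is a unit times $\alpha^2$. Evaluating the intersection form on the normal vector gives
\begin{equation}\label{eq:node}
\alpha^2\,\vt_i\longrightarrow-8\qquad\text{as }\alpha\to0 .
\end{equation}

Suppose that all critical points of $\Lambda(\cdot,v)$ are Morse. For a holomorphic $3$-form $\omega'$, let $I_i(\omega')=\sum_kI_{i,k}(\omega')\zeta^k$ be the stationary phase expansion of
\[
(2\pi\zeta)^{-3/2}\int e^{-(\Lambda-u_i)/\zeta}\,\omega'
\]
at the $i$-th critical point. Put $\epsilon_i(\zeta)=I_i(\omega)$, so that $\epsilon_i(0)^2=f_i$. The matrix $\bI(\zeta)=(I_i(\Lambda_a\omega))_{i,a}$ maps $T_vM[[\zeta]]$ to $\C^n[[\zeta]]$. It is the inverse of Givental's matrix $\Psi R$ \cite{Giv2}, and it satisfies
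\begin{equation}\label{eq:I}
\bI(\zeta)\bI(-\zeta)^*=1,\qquad
\bI\circ(\zeta^2\p_\zeta+E\cdot{}+\zeta\mu)=(\zeta^2\p_\zeta+U)\circ\bI .
\end{equation}
Here $U=\operatorname{diag}(u_i)$, and the adjoint is taken for $\eta$ and the standard form on $\C^n$. Define the edge weights by
\[
\sum_{k,l\geq0}V^{ij}_{kl}\,\zeta^k\zeta'^{\,l}=\frac{\big(1-\bI(\zeta)\bI(\zeta')^*\big)_{ij}}{\zeta+\zeta'} .
\]

For a series $y=\sum y_k\zeta^k$ and $2g-2+N>0$, let $K_g(k_1,\dots,k_N;y)$ be the derivative $\p_{t_{k_1}}\cdots\p_{t_{k_N}}$ of the genus $g$ Witten--Kontsevich potential at
\[
t_0=0,\qquad t_1=1-y_0,\qquad t_{k+1}=-y_k\quad(k\geq1).
\]
By the dilaton equation and the dimension constraint, this is a polynomial in $y_0^{-1},y_1,y_2,\dots$ with two homogeneity properties:
\begin{equation}\label{eq:Kdegree}
\deg K_g=2-2g-N,\qquad \operatorname{wt}K_g=3g-3+N-\textstyle\sum k_a,
\end{equation}
where $\deg y_k=1$ and $\operatorname{wt}y_k=k$.

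Given a curve $v(x)$ with $v_x$ invertible, define $\by=\sum\by_k\zeta^k$ in flat coordinates by
\begin{equation}\label{eq:y}
v_x\cdot\by-\zeta\,\p_x\by=e .
\end{equation}
Then $\zeta(e-\by)$ is the vector of ancestor times at the point $v(x)$. Indeed, \eqref{eq:y} is the $x$-derivative of the relation between ancestors and descendants. For $g\geq2$ the function $F_g$ is the genus $g$ ancestor potential at these times. By Givental's formula \cite{Giv1}, see also \cite{BPS},
\begin{equation}\label{eq:graph}
F_g=\sum_\Gamma\frac1{|\operatorname{Aut}\Gamma|}\sum_{\text{labels}}\ \prod_{\text{vertices}}K_{g'}(k_1,\dots,k_N;y_i)\prod_{\text{edges}}V^{ij}_{kl},\qquad y_i=(\bI\by)_i .
\end{equation}
The first sum is over connected stable graphs of genus $g$ without legs. The second one is over labels $i\in\{1,\dots,n\}$ at the vertices and $k\geq0$ at the half-edges, and $g'$ and $N$ denote the genus and valence of a vertex.

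Finally, we use Milanov's theorem \cite{Mil} that all ancestor correlators of an isolated singularity extend holomorphically across the caustic to the whole base.

\subsection{Homogeneous backgrounds}
The next lemma explains the choice of the parameter $s$: it removes the Coxeter number from the equation for the vertex data.

\begin{lemma}\label{lem:ode}
On a regular homogeneous background, $F_g=(h\nu/x)^{2g-2}P^\Delta_g(z(x);s)$. Here $P_g^\Delta$ is the sum \eqref{eq:graph} in which $y_i$ is the unique power series with
\begin{equation}\label{eq:ode}
\big(u_i+\zeta^2\p_\zeta-(s-\tfrac32)\zeta\big)\,y_i=\epsilon_i(\zeta).
\end{equation}
The function $P_g^\Delta$ is a polynomial in $s$ of degree at most $3g-3$.
\end{lemma}

\begin{proof}
We have $v_x=(h\nu/x)E$. So \eqref{eq:y} is solved by $\by_k=(x/h\nu)\bY_k(v(x))$, where the vector fields $\bY_k$ are defined by
\[
\bY_0=E^{-1},\qquad E\cdot\bY_{k+1}=\Big(\nabla_E+\frac1{h\nu}\Big)\bY_k .
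\]
By induction, $[E,\bY_k]=-(k+2)\bY_k$. Since $\nabla_E\bY_k=[E,\bY_k]+\nabla_{\bY_k}E$, the recursion becomes
\begin{equation}\label{eq:Y}
E\cdot\bY_{k+1}=\big(s-\tfrac32-k-\mu\big)\bY_k .
\end{equation}
Equivalently, $(\zeta^2\p_\zeta+E\cdot{}+\zeta\mu-(s-\frac32)\zeta)\bY=e$. Applying $\bI$ and using \eqref{eq:I} gives \eqref{eq:ode} for $\bI\bY$. The prefactor comes from \eqref{eq:Kdegree}, because the numbers $2g'-2+N$ add up to $2g-2$ over the vertices of a graph.

The coefficient $y_{i,k}$ has degree at most $k$ in $s$, and the numbers $3g'-3+N$ add up to at most $3g-3$. This gives the last statement.
\end{proof}

We record how the ingredients scale. Under $z\mapsto tz$, with $\lambda=t^h$, weighted homogeneity multiplies them by the following factors:
\begin{equation}\label{eq:scaling}
u_i:\ \lambda,\qquad I_{i,k}(\Lambda_a\omega):\ t^{\ell_a}\lambda^{-k-1/2},\qquad V^{ij}_{kl}:\ \lambda^{-k-l-1},\qquad y_{i,k}:\ t\lambda^{-k-3/2}.
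\end{equation}
By \eqref{eq:Kdegree}, multiplying each $y_k$ by $t\lambda^{-k-3/2}$ multiplies $K_{g'}(k_1,\dots,k_N;y)$ by
\begin{equation}\label{eq:vertexscaling}
t^{2-2g'-N}\prod_{a=1}^N\lambda^{k_a+1/2}.
\end{equation}
The powers of $\lambda$ cancel in every graph. Therefore $P_g^\Delta$ is homogeneous of degree $2-2g$ in $z$.

\begin{lemma}\label{lem:regular}
The functions $P_g^\Delta$ and $\Theta_k$ are rational functions on $\h$ with poles only on the mirrors.
\end{lemma}

\begin{proof}
Regard \eqref{eq:graph} as a function of $v$ and of an arbitrary vector $\by$. Its only denominators in $\by$ are the $y_{i,0}$, which are the eigenvalues of $\by_0\cdot$ multiplied by $\sqrt{f_i}$. So for large $L$ the product $\det(\by_0\cdot)^LF_g$ is a polynomial in finitely many $\by_k$, of degree bounded independently of $v$.

The Taylor coefficients of $F_g$ at $\by=e$ are ancestor correlators, which are holomorphic on $M$. Hence the coefficients of this polynomial are holomorphic on $M$; compare \cite{CI}. Now substitute $\by=\bY$. By \eqref{eq:Y}, a power of $\det(E\cdot)$ times $P_g^\Delta$ is holomorphic on $\h$. It is also homogeneous, so it is a polynomial.

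For $\Theta_k$, note that the polynomial vector field $H=\sum\eta^{ab}\p_a\cdot\p_b$ equals $\sum f_i^{-1}\p_{u_i}$. Thus $\Theta_k$ is the trace of multiplication by $(H\cdot E^{-1})^k$.
\end{proof}

\subsection{Localization along a flat}
A \emph{flat} $X\subseteq\h$ is an intersection of mirrors. The roots that vanish on $X$ form a parabolic subsystem $\Delta_X$ that spans $X^\perp$, and every parabolic subsystem arises in this way.

\begin{definition}
An \emph{additive family of degree $d$} assigns to every irreducible simply-laced root system $\Delta$ a rational function $\Phi^\Delta$ on $\h$, subject to two conditions.
\begin{enumerate}
\item The function $\Phi^\Delta$ is homogeneous of degree $-d$, is invariant under the automorphisms of $\Delta$, and has poles only on the mirrors.
\item Let $X\neq\h$ be a flat, and let $\Delta_j$ be the irreducible components of $\Delta_X$. For generic $z_0\in X$ and generic $\xi\in X^\perp$,
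\begin{equation}\label{eq:additive}
\lim_{t\to0}t^d\,\Phi^\Delta(z_0+t\xi)=\sum_j\Phi^{\Delta_j}(\xi_j),
\end{equation}
where $\xi_j$ is the component of $\xi$ in the span of $\Delta_j$.
\end{enumerate}
\end{definition}

\begin{proposition}\label{prop:localization}
For every $s$, the functions $P_g^\Delta$ form an additive family of degree $2g-2$. The functions $\Theta_k$ form an additive family of degree $2k$.
\end{proposition}

\begin{proof}
It remains to prove \eqref{eq:additive}. Let $v_0\in M$ be the image of $z_0$. The singular points of the zero fiber of $\Lambda(\cdot,v_0)$ are simple singularities of types $\Delta_j$ \cite{Slo}. By openness of versality, the germ $(M,v_0)$ is the product of the bases of miniversal deformations of all critical points of $\Lambda(\cdot,v_0)$. In particular, for generic $z_0\in X$ the critical points with nonzero critical value are Morse. We call their labels $i$ \emph{regular}. The other labels are called \emph{singular}, and they fall into blocks indexed by $j$.

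Near the $j$-th singular point choose coordinates $\mathsf x'$, holomorphic in $v$, such that
\[
\Lambda=\Lambda^{(j)}(\mathsf x',v_j(v)),\qquad \omega=\rho_j(\mathsf x',v)\,\omega_j .
\]
Here $\Lambda^{(j)}$ is the standard deformation of type $\Delta_j$ and $v_j(v_0)=0$. We choose the constant volume form $\omega_j$ so that $\rho_j(0,v_0)=1$. A superscript $(j)$ refers to the Frobenius manifold $M_j=\h_j/W_j$ defined by these data, and $h_j$ is its Coxeter number.

\emph{Step 1: the coordinates.} The product decomposition of $(M,v_0)$ preserves discriminants. So it lifts to an isomorphism of the smooth covers ramified to order two along them. This gives holomorphic maps $z\mapsto z_j\in\h_j$ that cover $v\mapsto v_j$.

The differential of the lift at $z_0$ conjugates the two reflection groups. Hence $dz_j$ is the projection to the span of $\Delta_j$, followed by an isomorphism of root systems and by a scalar $c_j$. For $\alpha\in\Delta_j$ the quotient $\alpha(z_j)/\alpha(z)$ is a holomorphic unit with value $c_j$ at $z_0$. On the mirror of $\alpha$ its square equals $f_i^{(j)}/f_i$, by \eqref{eq:node} for $M$ and for $M_j$. This ratio is the value of $\rho_j^{-2}$ at the critical point, and it tends to $1$ as $z\to z_0$. Thus $c_j=\pm1$, and up to an automorphism of $\Delta_j$ we have
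\begin{equation}\label{eq:zj}
z_j(z_0+t\xi)=t\xi_j+O(t^2).
\end{equation}

\emph{Step 2: the stationary phase expansions.} A $3$-form near the $j$-th singular point that is holomorphic in $v$ can be written as
\[
\sum_bc_b(v)\,\Lambda^{(j)}_b\omega_j+d\Lambda\wedge\sigma,
\]
with $c_b$ and $\sigma$ holomorphic. Also $I_i(d\Lambda\wedge\sigma)=\zeta I_i(d\sigma)$. Iterating, we obtain
\begin{equation}\label{eq:factor}
\bI(\zeta)=\bI_\oplus(\zeta)\,C(v,\zeta).
\end{equation}
Here $\bI_\oplus$ is block diagonal, with the blocks $\bI^{(j)}$ and with $1$ at the regular labels. Each coefficient of the series $C$ is holomorphic at $v_0$. The entry of $C(v_0,0)$ that sends $\omega$ to $\omega_j$ is $\rho_j(0,v_0)=1$.

Both $\bI$ and $\bI_\oplus$ satisfy the first identity in \eqref{eq:I}, hence so does $C$. Therefore the coefficients of $B=(1-C(\zeta)C(\zeta')^*)/(\zeta+\zeta')$ are holomorphic at $v_0$. The generating series of the edge weights splits as
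\begin{equation}\label{eq:edges}
V=V_\oplus+\bI_\oplus(\zeta)\,B(\zeta,\zeta')\,\bI_\oplus(\zeta')^*,
\end{equation}
where $V_\oplus$ consists of the edge weights of the manifolds $M_j$.

\emph{Step 3: the orders in $t$.} Put $z=z_0+t\xi$ with $t>0$ small. We take $\xi$ generic, so that each $\xi_j$ is a semisimple point off the mirrors. Set $\lambda_i=t^{h_j}$ for a label $i$ in the block $j$, and $\lambda_i=1$ for a regular label.

Let $i$ be in the block $j$. The first exponent of $W_j$ is $1$ and the others are at least $2$. So \eqref{eq:scaling}, \eqref{eq:zj} and \eqref{eq:factor} give
\begin{equation}\label{eq:epsorder}
u_i=\lambda_i\big(u_i^{(j)}(\xi_j)+O(t)\big),\qquad
\epsilon_{i,k}=t\lambda_i^{-k-1/2}\big(\epsilon_{i,k}^{(j)}(\xi_j)+O(t)\big).
\end{equation}
Equation \eqref{eq:ode} has the same form for $M$ and for $M_j$. It follows that
\[
y_{i,k}=t\lambda_i^{-k-3/2}\big(y^{(j)}_{i,k}(\xi_j)+O(t)\big).
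\]
By \eqref{eq:vertexscaling}, a vertex with label $i$ equals $t^{2-2g'-N}\prod\lambda_i^{k_a+1/2}$ times a factor that tends to the corresponding vertex of $M_j$ at $\xi_j$. A vertex with a regular label stays bounded.

Move each factor $\lambda_i^{k_a+1/2}$ to the adjacent edge. The rescaled first term of \eqref{eq:edges} then tends to the edge weight of $M_j$ at $\xi_j$ if both ends are in the block $j$, and it is zero otherwise. The rescaled second term is bounded. By \eqref{eq:scaling}, it gains a factor $O(t)$ at each singular end, since all exponents are at least $1$.

The numbers $2g'-2+N$ are positive and add up to $2g-2$. So every labeled graph is $O(t^{2-2g})$. It contributes to the limit only if all its vertices are singular and all its edges come from $V_\oplus$. Being connected, such a graph lies in a single block. The graphs in the block $j$ add up to $P_g^{\Delta_j}(\xi_j;s)$, which proves \eqref{eq:additive} for $P_g$.

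For $\Theta_k$, recall that $\vt_i=1/(u_i\epsilon_{i,0}^2)$. By \eqref{eq:epsorder}, $t^2\vt_i$ tends to $\vt_i^{(j)}(\xi_j)$ for $i$ in the block $j$. For regular $i$ it tends to $0$.
\end{proof}

\subsection{Decomposition over parabolic subsystems}
For a flat $X$, let $\mathcal C_{X,k}$ be the span of the fractions $1/(\alpha_1\cdots\alpha_k)$ whose roots span $X^\perp$.

\begin{lemma}\label{lem:fractions}
Let $\Phi$ be a rational function on $\h$, homogeneous of degree $-d<0$, with poles only on the mirrors. Suppose that $\Phi(z_0+t\xi)=O(t^{-d})$ for every flat $X$ and generic $z_0\in X$, $\xi\in X^\perp$. Then $\Phi=\sum_X\Phi_X$ with $\Phi_X\in\mathcal C_{X,d}$. The summands are unique, and
\begin{equation}\label{eq:triangular}
\lim_{t\to0}t^d\,\Phi(z_0+t\xi)=\sum_{Y\supseteq X}\Phi_Y(\xi).
\end{equation}
\end{lemma}

\begin{proof}
Consider a fraction $Q/(\alpha_1\cdots\alpha_k)$ with $Q$ a polynomial, and let $X$ be the common zero set of its roots. Write $Q=Q_0+\sum\alpha_aQ_a$, where $Q_0$ is pulled back from $X$ by the orthogonal projection. By induction on $k$ we obtain an expansion
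\[
\Phi=\sum_X\sum_{k\geq d}\Phi_{X,k},\qquad \Phi_{X,k}\in\C[X]_{k-d}\otimes\mathcal C_{X,k}.
\]

Let $k_0$ be the largest $k$ for which some $\Phi_{X,k}$ is nonzero, and suppose that $k_0>d$. Choose $X$ of the largest dimension with $\Phi_{X,k_0}\neq0$. On the line $z_0+t\xi$, a term $\Phi_{Y,k}$ has a pole of order at most $k$. The order can equal $k$ only if $Y\supseteq X$. So the coefficient of $t^{-k_0}$ in $\Phi(z_0+t\xi)$ is $\Phi_{X,k_0}(z_0+\xi)$, which is nonzero for generic $z_0$ and $\xi$. This contradicts the hypothesis, so only $k=d$ occurs.

The same computation with $k_0=d$ gives \eqref{eq:triangular}. These equations form a triangular system for the $\Phi_X$, which proves uniqueness.
\end{proof}

\begin{proposition}\label{prop:cluster}
Let $\Phi$ be an additive family of degree $d\geq2$, and let $\phi^\Delta\in\mathcal C_{0,d}$ be the summand of $\Phi^\Delta$ that belongs to the flat $0$. Then
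\[
\Phi^\Delta=\sum_{\Delta'\subseteq\Delta}\phi^{\Delta'},
\]
where $\Delta'$ runs over the irreducible parabolic subsystems. Moreover, $\phi^\Delta=0$ if the rank of $\Delta$ is at least $d$.
\end{proposition}

\begin{proof}
We use induction on the rank. Let $X$ be a nonzero flat, and let $\Delta_j$ be the components of $\Delta_X$. By \eqref{eq:additive}, \eqref{eq:triangular} and the induction hypothesis,
\[
\sum_{Y\supseteq X}\Phi^\Delta_Y=\sum_j\Phi^{\Delta_j}=\sum_{Y\supseteq X,\ \Delta_Y\text{ irreducible}}\phi^{\Delta_Y}.
\]
This system is triangular. Hence for $Y\neq0$ the summand $\Phi^\Delta_Y$ equals $\phi^{\Delta_Y}$ if $\Delta_Y$ is irreducible, and it vanishes otherwise. For $Y=0$ it equals $\phi^\Delta$ by definition.

If the rank exceeds $d$, then $\mathcal C_{0,d}=0$. If the rank equals $d$, then the roots in each fraction of $\mathcal C_{0,d}$ are linearly independent, so $\phi^\Delta$ has at most simple poles. By uniqueness $\phi^\Delta$ is $W$-invariant, so its order along each mirror is even. Therefore it has no poles. A polynomial of negative degree is zero.
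\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:structure}]
Lemma~\ref{lem:ode} gives the first equality in \eqref{eq:structure}. Propositions~\ref{prop:localization} and~\ref{prop:cluster}, with $d=2g-2$, give the second equality and the bound on the rank. The summand $\phi^\Delta$ depends linearly on the function $\Phi^\Delta$. So the statement about the dependence on $s$ follows from Lemma~\ref{lem:ode}.
\end{proof}

\section{Closed formulas in genus two and three}\label{sec:formulas}

By Proposition~\ref{prop:cluster}, an additive family of degree at most four is determined by its members of types $A_1,A_2,A_3$. So it is enough to work in type A, where a function is fixed by its polar part along one mirror. Throughout this section we write
\[
m=s-\tfrac12,\qquad c=\frac{m(2m+3)}{2880}.
\]
All the identities below are polynomial in $m$, so we may take $m$ generic.

\subsection{The KdV vertex on a power law}
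Let $\mathcal D=u+\zeta^2\p_\zeta+(1-m)\zeta$ be the operator in \eqref{eq:ode}, and let $y^\circ=\mathcal D^{-1}1$.

\begin{lemma}\label{lem:kdv}
At $y=y^\circ$ we have
\begin{gather*}
K_2=\frac{G_2}u,\qquad K_3=\frac{G_3}{u^2},\qquad K_3(1)=\frac{H_3}u,\qquad K_1(0)=\frac{1-m}{24},\\
K_2(0)=-(2m+1)\frac{G_2}u,\qquad K_2(0,0)=(2m+1)(3m+1)\frac{G_2}u,
\end{gather*}
where $G_2=(1-m)c$ and
\[
G_3=-\frac{G_2}{504}(4m^3+196m^2+189m+31),\qquad H_3=-\frac{5G_2}{504}(2m+1)(103m^2+41m-4).
\]
\end{lemma}

\begin{proof}
Since $y^\circ_k$ is proportional to $u^{-k-1}$, the powers of $u$ follow from \eqref{eq:Kdegree}. For $u=1$, the series $y^\circ$ is the solution of \eqref{eq:y} for the KdV background $u(x)=(mx)^{1/m}$ at $x=1/m$. At that point $u_x=1$, and the $k$-th derivative of $u$ is
\[
b_k=(1-m)(1-2m)\cdots(1-(k-1)m).
\]
For $u_x=1$ the KdV free energies \cite{IZ,DZ} are given by
\begin{align*}
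5760\,F_2&=16b_2^3-21b_2b_3+5b_4,\\
2903040\,F_3&=-22400b_2^6+56640b_2^4b_3-33615b_2^2b_3^2+2655b_3^3-15936b_2^3b_4\\
&\quad+11457b_2b_3b_4-618b_4^2+3177b_2^2b_5-954b_3b_5-441b_2b_6+35b_7 .
\end{align*}
Substitution gives $G_2$ and $G_3$.

Along this background we have $\p_xu^{-k}=-ku^{-k-m}$ and
\[
F_1=\tfrac1{24}\log u_x=\tfrac{1-m}{24}\log u,\qquad F_g=G_g\,u^{-(g-1)(2m+1)}\quad(g=2,3).
\]
An insertion with label $0$ acts as $\p_x$, which gives $K_1(0)$, $K_2(0)$ and $K_2(0,0)$.

An insertion with label $1$ acts as $\p_{t_1}-u\p_x$. By \eqref{eq:Kdegree}, $(\p_{t_1}-u\p_x)F_3=H_3u^{-5m-1}$ for some constant $H_3$. The genus three part of the KdV equation $\p_x\p_{t_1}F=\frac12(F'')^2+\frac1{12}F''''$ is
\[
\p_x(\p_{t_1}-u\p_x)F_3=-u_xF_3'+F_1''F_2''+\tfrac1{12}F_2''''.
\]
At $u=1$ it reads
\[
-(5m+1)H_3=2(2m+1)G_3+(2m+1)(3m+1)\,\frac{41m^2+17m+2}{24}\,G_2,
\]
and this gives $H_3$.
\end{proof}

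\subsection{Polar parts in type A}
In type A we use the one-variable model $w(p)=\prod(p-z_k)$ with the form $dp$. At a critical point $p_i$ define a local coordinate $\pi=\pi_i$ and coefficients $\kappa,r_2,r_3$ by
\[
w=u_i+\tfrac12\pi^2,\qquad p-p_i=\kappa\pi+r_2(\kappa\pi)^2+r_3(\kappa\pi)^3+\cdots .
\]
Then $\vt_i=1/(\kappa^2u_i)$, and direct expansion gives
\begin{equation}\label{eq:local}
\epsilon_i=\kappa\big(1+3r_3\kappa^2\zeta+O(\zeta^2)\big),\qquad
\frac{w''}{w'}=\frac1{\kappa\pi}-4r_2+3(4r_2^2-3r_3)\kappa\pi+O(\pi^2).
\end{equation}

The edge weights in type A are known \cite{DOSS,DNOPS} to be $V^{ij}_{kl}=(2k-1)!!\,(2l-1)!!\,b^{ij}_{2k,2l}$, where
\[
\frac{dp\,dp'}{(p-p')^2}=\Big(\frac{\delta_{ij}}{(\pi_i-\pi'_j)^2}+\sum_{k,l\geq0}b^{ij}_{kl}\,\pi_i^k\pi_j'^{\,l}\Big)d\pi_i\,d\pi'_j .
\]
In particular, $V^{ii}_{00}=\kappa^2(r_3-r_2^2)$. For $j\neq i$ and $l\in\{0,1\}$, consider the rational function of $p$ that vanishes at infinity and has a single pole, at $p_j$, with principal part $-\pi_j^{-2l-1}$. Then $V^{ij}_{0l}$ is its $\pi_i$-derivative at $p_i$.

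Now let $z$ approach a generic point of the mirror of $\alpha=z_1-z_2$. Give the label $0$ to the critical point whose critical value $u=u_0$ tends to zero, and write $\vt=\vt_0$.

\begin{proposition}\label{prop:polar}
With $r_2$ and $r_3$ taken at $p_0$, we have
\[
P_3=G_3\vt^2+c\,(4m+1)\Big(\frac{8m^2+4m-5}{14}\,r_3+\frac{(m-1)(2m+1)}2\,r_2^2\Big)\vt+O(1).
\]
\end{proposition}

\begin{proof}
All critical points stay Morse, so the edge weights and the series $\epsilon_i$ are holomorphic near the mirror. Vertices with a label other than $0$ are bounded. A vertex with label $0$ is $O(u^{1-g'+\sum k_a})$. Hence an unbounded graph contains a vertex with label $0$ and genus at least two, and all half-edges at vertices with label $0$ have $k=0$. There are three kinds of such graphs.

\emph{A single vertex of genus three.} From $\mathcal D1=u+(1-m)\zeta$ we get $\mathcal D^{-1}\zeta=(1-uy^\circ)/(1-m)$. Each coefficient of $\mathcal D^{-1}\zeta^k$ is $O(u^k)$ relative to the same coefficient of $y^\circ$. So, up to relative order $u^2$, the solution of \eqref{eq:ode} at the label $0$ is
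\[
y=\kappa\Big(y^\circ+\frac{3r_3\kappa^2}{1-m}(1-uy^\circ)\Big).
\]
The function $K_3$ has degree $-4$ in $y$, and its derivative with respect to the constant term of $y$ is $-K_3(1)$. Up to $O(1)$, this graph therefore gives
\begin{equation}\label{eq:graph1}
G_3\vt^2+\frac{3(4G_3-H_3)}{1-m}\,r_3\vt=G_3\vt^2+c\,\frac{338m^3+47m^2-197m-48}{56}\,r_3\vt .
\end{equation}

\emph{A vertex of genus two with a loop.} Up to $O(1)$, this graph gives
\begin{equation}\label{eq:graph2}
\tfrac12V^{00}_{00}\,K_2(0,0;\kappa y^\circ)=\tfrac12(2m+1)(3m+1)\,G_2\,(r_3-r_2^2)\,\vt .
\end{equation}

\emph{A vertex of genus two joined by one edge to a subgraph of genus one.} The subgraph is either a vertex of genus one, or a vertex of genus zero with a loop. These graphs add up to $K_2(0;\kappa y^\circ)\,T+O(1)$, where
\[
T=\sum_j\big(V^{0j}_{00}\,T_{j,0}+V^{0j}_{01}\,T_{j,1}\big)
\]
is evaluated on the mirror. For a series $y=y_0+y_1\zeta+\cdots$ we have
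\[
K_1(1)=\frac1{24y_0},\qquad K_1(0)=-\frac{y_1}{24y_0^2},\qquad K_0(0,0,0)=\frac1{y_0}.
\]
Using \eqref{eq:ode} and \eqref{eq:local}, with $\kappa,r_2,r_3$ taken at $p_j$, we find
\[
T_{j,1}=K_1(1)=\frac{u_j}{24\kappa},\qquad
T_{j,0}=K_1(0)+\tfrac12V^{jj}_{00}K_0(0,0,0)=\frac{1-m}{24\kappa}+\frac{u_j\kappa}8(3r_3-4r_2^2).
\]
On the mirror, the term $j=0$ of $T$ is thus $\frac\kappa{24}(1-m)(r_3-r_2^2)$.

To sum the other terms, consider the rational function
\[
\Xi(p)=\frac1{24}\Big(\frac w{w'}\,\p_p+s-1\Big)\frac{w''}{w'} .
\]
It vanishes at infinity and has poles only at the critical points. Near $p_j$ we have $(w/w')\p_p=(u_j/\pi+\pi/2)\p_\pi$. By \eqref{eq:local}, the principal part of $\Xi$ at $p_j$ is
\[
-T_{j,1}\pi_j^{-3}-T_{j,0}\pi_j^{-1}.
\]
So the terms $j\neq0$ of $T$ add up to the $\pi_0$-derivative at $p_0$ of $\Xi$ minus its polar part at $p_0$, the polar part being taken in the variable $p$. On the mirror $u=0$, and near $p_0$ we have
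\begin{align*}
24\,\Xi&=\frac{m-1}{\kappa\pi}+\mathrm{const}+3m(4r_2^2-3r_3)\kappa\pi+O(\pi^2),\\
\frac1{p-p_0}&=\frac1{\kappa\pi}-r_2+(r_2^2-r_3)\kappa\pi+O(\pi^2).
\end{align*}
The derivative in question is therefore
\[
\frac\kappa{24}\big((m-1)(r_3-r_2^2)+3m(4r_2^2-3r_3)\big).
\]
Adding the term $j=0$ gives $T=\frac{\kappa m}8(4r_2^2-3r_3)$. Up to $O(1)$, the graphs of the third kind thus contribute
\begin{equation}\label{eq:graph3}
-\tfrac18\,m(2m+1)\,G_2\,(4r_2^2-3r_3)\,\vt .
\end{equation}

The sum of \eqref{eq:graph1}, \eqref{eq:graph2} and \eqref{eq:graph3} is the stated expression.
\end{proof}

\subsection{The formulas}
We can now assemble the answer.

\begin{proof}[Proof of Theorem~\ref{thm:formulas}]
By Proposition~\ref{prop:cluster}, an additive family of degree two is a multiple of $\sum_{\alpha>0}\alpha^{-2}$, and the multiple can be read off in type $A_1$. In that type the edge weights vanish and $\epsilon=\kappa$. Hence $\vt=-8\alpha^{-2}$ and $P_2=G_2\vt$. This proves \eqref{eq:P2} and the first identity in \eqref{eq:Theta}.

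The sums $S_4$, $S_{22}$ and $S_{211}$ are additive families of degree four. Indeed, a term contributes to the limit \eqref{eq:additive} only if all its roots lie in $\Delta_X$. These roots are linked by the relation $\sim$, so they lie in one component. The families $P_3$ and $\Theta_2$ are additive by Proposition~\ref{prop:localization}.

An irreducible simply-laced root system of rank at most three has type A. By Proposition~\ref{prop:cluster}, it suffices to prove the two remaining identities in type A. There both sides are symmetric functions of degree $-4$ with poles only on the mirrors. So it suffices to compare their polar parts along the mirror of $\alpha=z_1-z_2$.

Move the origin of the $p$-line to $(z_1+z_2)/2$, and write
\[
w=(p^2-\alpha^2/4)\,e^{\varphi(p)},\qquad
\varphi_1=\varphi'(0)=-\sum_{k\geq3}\frac1{z_k},\qquad \varphi_2=\varphi''(0)=-\sum_{k\geq3}\frac1{z_k^2}.
\]
On the mirror we have $\kappa\pi=p\,e^{(\varphi(p)-\varphi(0))/2}$, and Lagrange inversion gives
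\[
r_2=-\tfrac12\varphi_1,\qquad r_3=\tfrac38\varphi_1^2-\tfrac14\varphi_2 .
\]
Near the mirror $p_0=\varphi_1\alpha^2/8+O(\alpha^4)$, so that
\[
\vt=(\log w)''(p_0)=-8\alpha^{-2}-\tfrac32\varphi_1^2+\varphi_2+O(\alpha^2).
\]

All the functions that we compare are even in $\alpha$. Modulo bounded terms,
\begin{align*}
\Theta_2&\equiv\vt^2\equiv\frac{64}{\alpha^4}+\frac{24\varphi_1^2-16\varphi_2}{\alpha^2},&
S_4&\equiv\frac1{\alpha^4},\\
S_{211}&\equiv\frac{2\varphi_1^2-8\varphi_2}{\alpha^2},&
S_{22}&\equiv-\frac{2\varphi_2}{\alpha^2}.
\end{align*}
In $S_{211}$, the terms whose first root is $z_1-z_2$ contribute $2\varphi_1^2-4\varphi_2$ to the numerator. The terms with $\beta=\beta'=z_1-z_2$ contribute $-4\varphi_2$. These four expansions prove the second identity in \eqref{eq:Theta}. They also give
\[
r_3\vt\equiv8S_4-\tfrac18\Theta_2,\qquad r_2^2\vt\equiv\tfrac23\big(S_{22}+8S_4-\tfrac18\Theta_2\big).
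\]
Proposition~\ref{prop:polar} now yields
\[
P_3=G_3\Theta_2+c\,(4m+1)\Big(\frac{52m^2-2m-29}{336}\,(64S_4-\Theta_2)+\frac{(m-1)(2m+1)}3\,S_{22}\Big).
\]
Substituting $m=s-\frac12$ gives \eqref{eq:P3}.
\end{proof}

\begin{remark}\label{rem:variations}
The genus three formula can be written in terms of the log-Hessians alone. With $\nabla_z^2$ the Laplacian of $\h$, we have
\[
S_4=-\frac1{96}\nabla_z^2\Theta_1,\qquad S_{22}=4S_4+\frac1{16}\sum_{i,j}\vt_i\,u_i\frac{\p\vt_j}{\p u_i}.
\]
The first identity follows from \eqref{eq:Theta}. For the second one, recall that $\prod u_i$ is proportional to $\prod_{\alpha>0}\alpha^2$. Computing the inner product of $d\log\prod u_i$ with $d\Theta_1$ in the two coordinate systems gives
\[
-\sum_{i,j}\vt_i\,u_i\frac{\p\vt_j}{\p u_i}=32\sum_{\alpha,\beta>0}\frac{(\alpha,\beta)}{\alpha^3\beta}.
\]
The diagonal terms of the last sum give $2S_4$. The other terms give $-\frac12S_{22}$, as one checks in each subsystem of type $A_2$ by using the linear relation among its three positive roots.
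\end{remark}

\begin{remark}
The root formulas apply directly where the description by critical points degenerates. Let $h=2n-2$, and let $w$ be a rescaled Chebyshev polynomial $T_h$. It defines both a point of type $A_{h-1}$ and a point of type $D_n$ with $z_n=0$. Comparing the two sets of roots gives
\[
\sum_{D_n}\alpha^{-2}=\frac12\sum_{A_{h-1}}\alpha^{-2}+\frac{15}8\sum_{k<n}z_k^{-2}.
\]
For $T_h$ the log-Hessians are $-h^2/\sin^2(k\pi/h)$, with $0<k<h$. So the two sums on the right are $h^2(h^2-1)/24$ and $h^2/2$. For the same $w$, $\nu$ and $\hbar$ we obtain
\[
\frac{F_2^{D}}{F_2^{A}}=\frac{h^2+44}{2(h^2-1)} .
\]
For $h=6$, which compares three-state Potts gravity with tetracritical Ising gravity, the ratio is $8/7$.
\end{remark}

\section{Conclusion}\label{sec:conclusion}

Theorem~\ref{thm:structure} reduces the genus $g$ free energies of all ADE minimal strings on regular homogeneous backgrounds to computations in rank at most $2g-3$. We have carried out these computations for $g\leq3$ only. In genus four one needs the types $A_1,\dots,A_5,D_4,D_5$, and we do not know whether the terms $\phi_4^{D_4}$ and $\phi_4^{D_5}$ are nonzero.

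Formulas \eqref{eq:P2} and \eqref{eq:P3} share the factor $(s+1)(2s-1)$. At $s=0$ they reduce to $\frac1{240}\sum\alpha^{-2}$ and $-\frac1{1008}\sum\alpha^{-4}$, so that only the subsystems of rank one survive. Our argument does not explain these features.

The ADE hypothesis enters in two places. The ancestor correlators have no poles on the caustic, and the positive exponents suppress the edges that leave a block in Proposition~\ref{prop:localization}. The argument does not cover backgrounds on which a critical value vanishes identically, and it makes no statement about the summation of the genus expansion.

\end{document}
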